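\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[letterpaper,margin=1in]{geometry}
\numberwithin{equation}{section}

\newtheorem{maintheorem}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\la}{\lambda}
\newcommand{\lac}{\lambda_{\mathrm c}}
\newcommand{\Pl}{\mathrm P_{\lambda}}
\newcommand{\El}{\mathbb E_{\lambda}}
\newcommand{\con}{\mathbf{Con}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\Xr}{\Xi^{\mathrm{red}}}
\newcommand{\Z}{\mathbb Z}

\title{Amenability and the social network model:\\ a proof by counting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the social network model, a Poisson cloud of lazy random walkers of density $\la$
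moves on a regular graph, and walkers become acquainted by meeting. Hermon, Morris, Qin
and Sly proved that on an amenable vertex-transitive graph all walkers are eventually
linked by acquaintances, whatever the density, while on a non-amenable graph this fails
at small densities. We give a short, elementary proof of both statements, with the same
lower bound on the critical density. In the amenable case we count mergers of clusters,
and no uniqueness theorem from percolation is needed. In the non-amenable case a single
union bound replaces the exploration process and its coupling with a branching random walk.
\end{abstract}

\section{Introduction}

Let $G=(V,E)$ be an infinite connected graph, regular of finite degree $d$. Fix a holding
probability $h\in(0,1)$, and let $P$ be the kernel of the walk that stays put with
probability $h$ and otherwise moves to a uniformly chosen neighbor. In the \emph{social
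network model} with density $\la>0$, the numbers of walkers starting at the different
vertices are independent Poisson$(\la)$ variables, and the walkers move independently in
discrete time according to $P$. We write $\Pl$ and $\El$ for probability and expectation.

Two walkers \emph{meet} if they occupy the same vertex at some common time $t\ge0$. A
\emph{path of acquaintances} is a finite sequence of walkers in which each one meets the
next; the meetings may take place in any order. Let $\Xi$ be the set of vertices at which
some walker starts. Write $u\sim v$ if some path of acquaintances leads from a walker
starting at $u$ to a walker starting at $v$. Since walkers with a common starting vertex
meet at time $0$, this is an equivalence relation on $\Xi$. We call its classes
\emph{clusters}, and denote the cluster of $x\in\Xi$ by $C(x)$. Let $\con$ be the event
that there is only one cluster, that is, that every two walkers are joined by a path of
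acquaintances.

\begin{definition}[Critical density, \cite{HMQS}]
\[
\lac(G):=\inf\Big\{\la>0:\ \inf_{u,v\in V}\Pl[u\sim v\mid u,v\in\Xi]>0\Big\}.
\]
\end{definition}

The \emph{spectral radius} $\rho:=\limsup_n P^n(x,y)^{1/n}$ does not depend on $x$ and
$y$, and $G$ is \emph{amenable} if $\rho=1$. The purpose of this note is to reprove the
following theorem of Hermon, Morris, Qin and Sly. It is Theorem~1 of \cite{HMQS}, in the
stronger form given by their Theorems~4.2 and~8.1 and the proofs of those results.

\begin{maintheorem}\label{thm:main}
Let $G$ be an infinite connected regular graph of finite degree.
\begin{itemize}
\item[(i)] If $G$ is vertex-transitive and amenable, then $\Pl[\con]=1$ for every
$\la>0$. In particular, $\lac(G)=0$.
\item[(ii)] If $G$ is non-amenable and $\theta:=(1+2\la)\rho<1$, then $\Pl[\con]=0$ and
\begin{equation}\label{eq:decay}
\Pl[u\sim v]\le\frac{\theta^{\dist(u,v)}}{1-\theta}\qquad\text{for all }u,v\in V.
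\end{equation}
In particular, $\lac(G)\ge\frac12(\rho^{-1}-1)>0$.
\end{itemize}
\end{maintheorem}

\subsection{Related work}

The model is due to Benjamini, and was first studied on finite graphs by Benjamini and
Hermon \cite{BH}. The only earlier proof of Theorem~\ref{thm:main} that we know is the
original one. For part (i), it divides the walkers into two halves and builds from them
auxiliary long-range percolation processes that are invariant and insertion tolerant. It
then invokes the uniqueness theorem of Gandolfi, Keane and Newman \cite{GKN}, which rests
on the Burton--Keane argument \cite{BK} and has to be carried over from $\Z^d$ to amenable
transitive graphs. For part (ii), it explores a cluster in both directions of time and
couples the exploration with a branching random walk.

Teixeira and Tykesson \cite{TT} had obtained the analogous dichotomy for random
interlacements, also by means of trifurcations and branching random walks. A recent
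uniqueness theorem of Panagiotis and Stauffer \cite{PS} for models without insertion
tolerance likewise applies the Burton--Keane argument to an auxiliary process.

\subsection{Plan of the paper and the ideas of the proof}

Section~\ref{s:prelim} collects textbook facts about Poisson processes and random walks.
Nothing else is assumed, and no result of \cite{HMQS} is used.

Part (i) is proved in \S\ref{s:amenable}. Color the walkers red and blue. The clusters
formed by the red walkers are infinite, so only $o(|F|)$ of them meet a F{\o}lner set $F$.
If two given vertices could remain in different clusters, the blue walkers would produce
order $|F|$ mergers among these, which is more than there is room for.

The division into two halves, and the observation that all clusters are infinite, come
from \cite{HMQS}. Counting clusters by summing their reciprocal sizes is classical
\cite[Chapter~4]{Grimmett}. Connecting infinite clusters by an independent sprinkling is
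the subject of \cite{BHS,BT}, and Benjamini and Tassion \cite{BT} in particular track the
number of clusters meeting a box of $\Z^d$. Our count of mergers is the argument behind
the sampling lemma of Karger, Klein and Tarjan \cite{KKT}.

Part (ii) is proved in \S\ref{s:nonamenable} by summing over paths of acquaintances, in
the way one counts self-avoiding paths in continuum percolation. As in \cite{HMQS}, the
factor $2$ in $\theta$ reflects the two directions of time. In \S\ref{s:concluding},
which is not needed for Theorem~\ref{thm:main}, we add a short proof that $\lac<\infty$
on non-amenable graphs.

\section{Preliminaries and notation}\label{s:prelim}

We write $\dist$ for graph distance and $B(x,r)$ for the closed ball of radius $r$ about
$x$. Because $G$ is regular, $P$ is symmetric, so the columns of $P^t$ sum to $1$.

\subsection{The Poisson process of paths}

Let $\mathbb P_x$ be the law of the walk started at $x$. The paths of the walkers form a
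Poisson process on $V^{\Z_+}$ with intensity $\mu:=\la\sum_{x}\mathbb P_x$. By the Markov
property and the symmetry of $P$,
\begin{equation}\label{eq:twopoint}
\mu\{\gamma:\gamma_s=x,\ \gamma_t=y\}=\la P^{|t-s|}(x,y).
\end{equation}
For measurable sets of paths $A_1,\dots,A_k$ we have
\begin{equation}\label{eq:moments}
\Pl[\text{there are distinct walkers }w_1,\dots,w_k\text{ with paths in }A_1,\dots,A_k]
\le\prod_{i=1}^k\mu(A_i),
\end{equation}
because the right side is the expected number of such $k$-tuples. Indeed, the $j$-th
factorial moment of Poisson$(\la)$ is $\la^j$, so the expected number of $k$-tuples of
distinct walkers with prescribed starting vertices $a_1,\dots,a_k$ is $\la^k$. Multiply
by $\prod_i\mathbb P_{a_i}(A_i)$ and sum over $a_1,\dots,a_k$.

\subsection{Transition probabilities and amenability}

\begin{fact}\label{f:kernel}
We have $P^t(x,y)\le\rho^t$ for all $x,y,t$. Moreover, $\sup_yP^t(x,y)\to0$ as
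$t\to\infty$, for every $x$.
\end{fact}

\begin{proof}
By symmetry, $P^t(x,y)^2\le\sum_zP^t(x,z)^2=P^{2t}(x,x)$. This is at most $\rho^{2t}$,
since $P^{2t}(x,x)^k\le P^{2tk}(x,x)$ for all $k$. It tends to $0$, since an irreducible
chain with an infinite invariant measure (here the counting measure) is not positive
recurrent.
\end{proof}

We use the standard equivalence between the two definitions of amenability
\cite[Theorem~6.7]{LP}: $\rho=1$ if and only if there are finite non-empty sets
$F_n\subset V$ with $|\partial F_n|/|F_n|\to0$, where $\partial F$ is the set of vertices
outside $F$ with a neighbor in $F$. Put $F^{(r)}:=\{x\in F:B(x,r)\subseteq F\}$. Every
vertex of $F\setminus F^{(r)}$ is within distance $r$ of $\partial F$, so these
\emph{F{\o}lner sets} satisfy
\begin{equation}\label{eq:folner}
|F_n^{(r)}|/|F_n|\to1\qquad\text{for each fixed }r.
\end{equation}

\section{The amenable case}\label{s:amenable}

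In this section $G$ is vertex-transitive and amenable, $(F_n)$ is as in
\eqref{eq:folner}, and $\la>0$ is arbitrary. We first show that there are few clusters.

\begin{lemma}\label{l:infinite}
Almost surely, every cluster is infinite.
\end{lemma}

\begin{proof}
Condition on the walkers starting at $x$, and suppose that there is one, with path
$\gamma$. Let $a_y$ be the probability that an independent walk from $y$ meets $\gamma$.
We have
\[
P^t(y,\gamma_t)\le a_y,\qquad \lim_{t\to\infty}P^t(y,\gamma_t)=0,\qquad
\sum_yP^t(y,\gamma_t)=1,
\]
where the limit comes from Fact~\ref{f:kernel}. By dominated convergence, these are
compatible only if $\sum_ya_y=\infty$. The events that some walker from $y$ meets
$\gamma$, for $y\ne x$, are independent and have probabilities
$1-e^{-\la a_y}\ge(1-e^{-\la})a_y$. Hence infinitely many of them occur almost surely.
\end{proof}

\begin{lemma}\label{l:few}
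Let $K(F)$ be the number of clusters that intersect $F$. Then $\El K(F_n)=o(|F_n|)$.
\end{lemma}

\begin{proof}
Let $\varepsilon_R:=\El\big[\,|C(x)\cap B(x,R)|^{-1};\,x\in\Xi\,\big]$. By transitivity
this does not depend on $x$, and by Lemma~\ref{l:infinite} it tends to $0$ as
$R\to\infty$. Since $K(F)=\sum_{x\in F\cap\Xi}|C(x)\cap F|^{-1}$,
\[
\El K(F_n)\le\varepsilon_R|F_n|+|F_n\setminus F_n^{(R)}|.
\]
Divide by $|F_n|$, let $n\to\infty$, and then let $R\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(i)]
Color each walker red or blue by an independent fair coin. The two colors form
independent copies of the model with density $\la/2$. Let $\Xr$ be the set of vertices at
which a red walker starts. The symbol $\sim$ still refers to the full model, with both
colors. Fix $u\ne v$ and put
\begin{align*}
p&:=\Pl[\text{a blue walker from $u$ meets a blue walker from $v$}],\\
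q&:=\Pl[u,v\in\Xr,\ u\not\sim v].
\end{align*}
Then $p>0$, as one walker may wait at $v$ while the other walks there. Also
$\Pl[u,v\in\Xi,\ u\not\sim v]\le4q$, as the colors are independent of the uncolored
model. Since there are countably many pairs $u,v$, it suffices to prove that $q=0$.

Let $r:=\dist(u,v)$, and let $\{x_1,\dots,x_m\}$ be a maximal subset of $F_n^{(r)}$ with
pairwise distances greater than $2r$. By maximality, $m\ge|F_n^{(r)}|/|B(u,2r)|$. Let
$y_i$ be the image of $v$ under some automorphism taking $u$ to $x_i$. The pairs
$\{x_i,y_i\}$ are disjoint subsets of $F_n$. Therefore the events
\[
M_i:=\{\text{a blue walker from $x_i$ meets a blue walker from $y_i$}\}
\]
are independent of each other and of the red walkers. Each has probability $p$.

Partition $F_n\cap\Xr$ into blocks according to the clusters of the red model, and update
the partition for $i=1,\dots,m$ in turn, as follows. Let $D_i$ be the event that $x_i$
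and $y_i$ are both in $\Xr$ and currently lie in different blocks. If $D_i$ and $M_i$
both occur, merge these two blocks; otherwise do nothing.

On $M_i$ we have $x_i\sim y_i$, so at all times each block lies within one cluster of the
full model. Thus $D_i$ contains the event $\{x_i,y_i\in\Xr,\ x_i\not\sim y_i\}$, which
has probability $q$ by invariance under automorphisms. Moreover, $D_i$ is determined by
the red walkers and $M_1,\dots,M_{i-1}$, so it is independent of $M_i$. The number of
mergers is at most the initial number of blocks, and hence
\[
\frac{|F_n^{(r)}|}{|B(u,2r)|}\,pq\ \le\ \sum_{i=1}^m\Pl[D_i\cap M_i]\ \le\
\mathbb E_{\la/2}K(F_n)=o(|F_n|),
\]
by Lemma~\ref{l:few} at density $\la/2$. Letting $n\to\infty$ and using
\eqref{eq:folner}, we get $q=0$.
\end{proof}

\section{A lower bound on $\lac$ for non-amenable graphs}\label{s:nonamenable}

We regard a path of acquaintances as a single walk that may change its direction in time
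at each meeting, and we sum over all such walks. Transitivity plays no role.

\begin{proof}[Proof of Theorem~\ref{thm:main}(ii)]
Call two distinct points of $V\times\Z_+$ \emph{linked} if some walker passes through
both. Linked points have different time coordinates. If $u\ne v$ and $u\sim v$, then the
meeting points along a path of acquaintances yield a sequence
\[
(u,0)=(x_0,t_0),\ (x_1,t_1),\ \dots,\ (x_k,t_k)=(v,0)
\]
in which consecutive points are linked. Take a shortest such sequence, and let $w_i$ be a
walker that links $(x_{i-1},t_{i-1})$ to $(x_i,t_i)$. These walkers are distinct: if
$w_i=w_j$ with $i<j$, we could pass directly from $(x_{i-1},t_{i-1})$ to $(x_j,t_j)$.

Put $n_i:=t_i-t_{i-1}\ne0$. By \eqref{eq:twopoint} and \eqref{eq:moments}, a given
sequence is linked by distinct walkers with probability at most
$\prod_{i=1}^k\la P^{|n_i|}(x_{i-1},x_i)$. We sum this over $x_1,\dots,x_{k-1}$ and then
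over all non-zero integers $n_1,\dots,n_k$. Exactly $2^k\binom{n-1}{k-1}$ such
$k$-tuples have $|n_1|+\dots+|n_k|=n$, so
\begin{align*}
\Pl[u\sim v]&\le\sum_{k\ge1}\ \sum_{n_1,\dots,n_k\ne0}\la^kP^{|n_1|+\dots+|n_k|}(u,v)\\
&=\sum_{n\ge1}P^n(u,v)\sum_{k=1}^n\binom{n-1}{k-1}(2\la)^k
=\sum_{n\ge1}2\la(1+2\la)^{n-1}P^n(u,v).
\end{align*}
The $n$-th term vanishes for $n<\dist(u,v)$, and is at most $\theta^n$ by
Fact~\ref{f:kernel}. This proves \eqref{eq:decay}, which is trivial for $u=v$.

Now fix $u$ and choose $v_n$ at distance $n$ from $u$. By \eqref{eq:decay},
\[
\Pl[u\sim v_n\mid u,v_n\in\Xi]=(1-e^{-\la})^{-2}\,\Pl[u\sim v_n]\to0.
\]
This holds whenever $\la<\frac12(\rho^{-1}-1)$, which gives the bound on $\lac$. Finally,
by the Borel--Cantelli lemmas, almost surely infinitely many $v_n$ lie in $\Xi$ but only
finitely many satisfy $u\sim v_n$. Thus $\Pl[\con\cap\{u\in\Xi\}]=0$ for every $u$, and
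so $\Pl[\con]=0$.
\end{proof}

\section{Concluding remarks}\label{s:concluding}

The proof of Theorem~\ref{thm:main} is complete. A separate result,
\cite[Theorem~5.1]{HMQS}, shows that $\lac<\infty$ on non-amenable graphs by steering two
paths towards each other. That idea can also be carried out with a union bound in place
of repeated thinning, at the price of a worse bound on $\lac$.

\begin{proposition}
Let $G$ be non-amenable, and put $a:=\min\{h,(1-h)/d\}$ and $c:=\la a(1-\rho)$. If
$e^{c/2}>3(d+1)^2$, then $\Pl[\con]=1$. In particular, $\lac(G)<\infty$.
\end{proposition}

\begin{proof}
A \emph{step} is a triple $(x,y,t)$ with $P(x,y)>0$. A path $\gamma$ takes it if
$\gamma_t=x$ and $\gamma_{t+1}=y$, and it is \emph{vacant} if no walker takes it. Fix $m$
steps with distinct times, and let $N(\gamma)$ be the number of them that $\gamma$ takes.
Then
\[
\la am\le\int N\,d\mu\le\mu\{N\ge1\}\sum_{j\ge0}\rho^j.
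\]
The first inequality follows from \eqref{eq:twopoint}. The second follows from
Fact~\ref{f:kernel} and the Markov property at the end of the first step taken. Hence all
$m$ steps are vacant with probability $e^{-\mu\{N\ge1\}}\le e^{-cm}$.

For each pair $x\ne y$, fix a \emph{target} $(x',y')$ with $P(x,x')>0$, $P(y,y')>0$ and
$\dist(x',y')=\max\{\dist(x,y)-2,0\}$. On the event that $u,v\in\Xi$ and $u\not\sim v$,
define paths $X$ and $Y$ from $u$ and $v$ as follows. If neither of the two steps at time
$t$ from $(X_t,Y_t)$ to its target is vacant, take these steps. Otherwise call $t$
\emph{bad}, and let each path follow some walker at its current position for one step.
By induction, $X_t$ is occupied at time $t$ by a walker from $C(u)$, and $Y_t$ by a
walker from $C(v)$. In particular, $X_t\ne Y_t$ for all $t$.

The distance between the paths therefore rises by at most $2$ at a bad time and falls by
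$2$ at any other time. With $r:=\dist(u,v)$, at least $n/2-r/4$ of the first $n$ times
are thus bad. Record the first $n$ steps of $X$ and $Y$, the bad times among them, and at
each bad time one of the two steps to the target that is vacant. There are at most
$(3(d+1)^2)^n$ possible records, and each names at least $n/2-r/4$ vacant steps with
distinct times. So
\[
\Pl[u,v\in\Xi,\ u\not\sim v]\le\big(3(d+1)^2\big)^ne^{-c(n/2-r/4)}\to0
\qquad\text{as }n\to\infty.\qedhere
\]
\end{proof}

The remaining results of \cite{HMQS}, among them the order of $\lac$ on regular trees and
the appearance of an infinite cluster in finite time, are not treated here.

\end{document}
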